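# Krom Sentences with Prefix ∀∃∀∃: Finite Satisfiability Is Undecidable and Satisfiability Is Tower-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study first-order sentences without equality and function symbols whose matrix is a conjunction of binary clauses. The classical classification of these Krom sentences by quantifier prefix leaves out one family, ∀∃∀∃…∃, both for arbitrary and for finite models. We prove that finite satisfiability is undecidable for the prefix ∀∃∀∃, even if all clauses are Horn. This completes the classification for finite models, where the decidable prefixes turn out to be ∀∃∀ and those of the form ∃\*∀\*∃\*. We also determine the exact complexity of satisfiability in arbitrary models: it is Tower-complete for ∀∃∀∃ and for the whole family. Both results come from analysing the thresholds beyond which an implication between two literals holds everywhere in a model.

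## 1. Introduction

A *Krom sentence* is a prenex first-order sentence without equality, constants and function symbols whose matrix is a conjunction of clauses with at most two literals. We write $\mathrm{Kr}(\Pi)$ for the class of Krom sentences with prefix $\Pi$.

Most of these classes were understood by the early 1980s. The class $\mathrm{Kr}(\exists^*\forall^*\exists^*)$ is decidable [18] and has the finite model property [4]. The class $\mathrm{Kr}(\forall\exists\forall)$ lacks this property but is still decidable [5]. For the prefixes ∃∀∃∀, ∀∃∃∀, ∀∀∃∀ and ∀∃∀∀, both satisfiability [1, 5] and finite satisfiability [3] are undecidable. As Aanderaa and Lewis [5] pointed out in 1973, this leaves the prefixes ∀∃∀∃…∃.

To see what finiteness contributes for these prefixes, consider the following clauses under $\forall x\exists u\forall y\exists z$:
$$P(x,y)\to A(x,z),\quad A(x,y)\to B(u,y),\quad B(x,y)\to B(u,y),\quad B(x,z)\to Q(x,y).$$
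Write $u=fx$ and $z=g(x,y)$. The first clause stores a pair $(s,t)$ in the element $g(s,t)$. The next two move $s$ forward along $f$, and the last one retrieves the pair if $s$ has come back to itself. So $P(s,t)$ implies $Q(s,t)$ whenever $s$ lies on a cycle of $f$. It follows that every finite model satisfies
$$\forall x\forall y\,\big(P(f^Nx,y)\to Q(f^Nx,y)\big)\tag{1}$$
for some $N$, whereas an infinite model need not. We call $N$ a *threshold*. Further clauses can run a computation with $\log N$ bits of memory and halve the threshold if the memory is exhausted. This leads to our main result.

**Theorem A.** *Finite satisfiability is undecidable for $\mathrm{Kr}(\forall\exists\forall\exists)$, even for Horn sentences with predicates of arity at most two.*

In arbitrary models, thresholds have to be produced by the sentence itself. They can be as large as a tower of exponentials, and this is the limit.

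**Theorem B.** *Satisfiability is Tower-complete for $\mathrm{Kr}(\forall\exists\forall\exists)$ and for $\mathrm{Kr}(\forall\exists\forall\exists^*)$.*

Thus the two satisfiability problems differ in decidability on a Krom prefix class. This does not happen for the standard prefix classes of first-order logic [9]. Theorem A also yields a complete classification for finite models.

**Theorem C.** *Finite satisfiability for $\mathrm{Kr}(\Pi)$ is decidable iff $\Pi$ is $\forall\exists\forall$ or has the form $\exists^*\forall^*\exists^*$.*

| prefix | satisfiability | finite satisfiability |
|---|---|---|
| ∃\*∀\*∃\* | ExpTime-complete [11] | the same problem [4] |
| ∀∃∀ | NL-complete [11] | decidable [Th. 17] |
| ∀∃∀∃, ∀∃∀∃\* | **Tower-complete** [Ths. 4, 15] | **undecidable** [Th. 4] |
| all others | undecidable [1, 5] | undecidable [3] |

*Table 1: Krom prefix classes.*

The paper is organised as follows. Section 2 fixes notation and gives a normal form. Section 3 proves Theorem A and the lower bound in Theorem B. The upper bound takes three steps: Section 4 reduces satisfiability to conditions on thresholds, Section 5 analyses the counter machines occurring in these conditions, and Section 6 bounds the thresholds. Section 7 proves Theorem C.

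### 1.1. Related Work

Our starting point is the treatment of Krom ontologies in linear temporal logic by Artale, Kontchakov, Kovtunova, Ryzhikov, Wolter and Zakharyaschev [6, Sections 5 and 6]. A formula "always $A$" changes its truth value at most once, so they guess the points of change. What remains is reachability in an implication graph that is invariant under shifts, and unary automata describe it by arithmetic progressions.

We apply this separation to the Herbrand universe. Statements such as (1) take the place of the "always" formulas, and two-counter machines take the place of unary automata. The new difficulty is that thresholds can be derived from other thresholds, which accounts for both of our lower bounds.

Krom formulas have long been used to describe register machines [1, 9], and their prefix classes with equality are studied in [2]. Computing with counters that may lose value goes back to Rabin (see [14]). Our use of finiteness is reminiscent of the undecidability of boundedness for reset nets and lossy counter machines [12, 19].

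Section 5 builds on work on two-dimensional vector addition systems. The straightening of cycles is due to Leroux and Sutre [15], with bounds by Blondin et al. [7]. Finkel, Leroux and Sutre [13] showed that diagonal Presburger relations are closed under transitive closure, and [16] gives bounds for systems with one zero test. Hill cutting is from [23]. We need more general guards and a finer dependence on their constants, so we prove the required statements.

## 2. Krom Sentences and Programs

Let $\mathrm{tow}(0)=1$ and $\mathrm{tow}(n+1)=2^{\mathrm{tow}(n)}$. The class Tower consists of the problems solvable in time $\mathrm{tow}(e(n))$ for an elementary function $e$. Completeness refers to elementary reductions [22].

### 2.1. Implication Graphs

A set of ground binary clauses is a directed graph on literals that is closed under contraposition. A unit clause $L$ is the edge $\neg L\to L$. The set is satisfiable iff there is no *contradictory cycle*, that is, no closed walk through a literal and its negation.

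**Lemma 1.** *Divide the atoms into old and new ones, and fix an assignment to the old atoms that satisfies the edges between old literals. It extends to a satisfying assignment if*

*(i) no contradictory cycle consists of new literals, and*

*(ii) no path leads from a true old literal through new literals to a false old literal.*

*Proof.* Let $S$ be the set of new literals reachable from true old literals through new ones. By (ii) and contraposition, $S$ contains no complementary pair. Make $S$ true. Give the remaining new atoms their values in an assignment satisfying the edges between new literals, which exists by (i). ∎

### 2.2. Programs

Consider an algebra with a unary operation $f$ and binary operations $g_0,\dots,g_{m-1}$. The *moves* are the following relations on pairs:

- $\mathsf{skip}$: $(x,y)\mapsto(x,y)$, and $\mathsf{swap}$: $(x,y)\mapsto(y,x)$;
- $\mathsf{test}$: $(x,x)\mapsto(x,x)$, and $\mathsf{any}$: $(x,y)\mapsto(x',y)$ for arbitrary $x'$;
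- $\mathsf{inc}_1$: $(x,y)\mapsto(fx,y)$, and $\mathsf{inc}_2$: $(x,y)\mapsto(x,fy)$, with converses $\mathsf{dec}_1$ and $\mathsf{dec}_2$;
- $\mathsf{push}_i$: $(x,y)\mapsto(x,g_i(x,y))$, and $\mathsf{push}'_i$: $(x,y)\mapsto(y,g_i(x,y))$, with converses $\mathsf{pop}_i$ and $\mathsf{pop}'_i$.

A *program* is a finite automaton whose transitions are labelled by moves. It defines a relation on pairs in the obvious way. Its *axioms* use a binary predicate for each state and an implication for each transition. For example, a transition from $P$ to $Q$ labelled $\mathsf{pop}'_i$ gives $P(y,g_i(x,y))\to Q(x,y)$. The axiom for $\mathsf{any}$ is split into $P(x,y)\to R(y)$ and $R(y)\to Q(x,y)$, with a fresh $R$. After renaming variables, the axioms are the Skolem form of a Horn sentence in $\mathrm{Kr}(\forall\exists\forall\exists^m)$.

**Lemma 2.** *In a universal theory without equality, replacing $f$ by $f^m$ and each $g_i$ by $f^ig$, for a single binary symbol $g$, affects neither satisfiability nor finite satisfiability.*

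*Proof.* A model of the new theory clearly gives a model of the old one. Conversely, given a model with domain $D$, define operations on $D^m$ by
$$f(\bar d)=(d_1,\dots,d_{m-1},fd_0),\qquad g(\bar d,\bar e)=\big(g_0(d_0,e_0),\dots,g_{m-1}(d_0,e_0)\big).$$
The projection $\bar d\mapsto d_0$ takes $f^m$ to $f$ and $f^ig$ to $g_i$. Pull the predicates back along it. ∎

### 2.3. A Normal Form

Let $H$ be the set of ground terms over $f$, $g$ and a constant. A term not beginning with $f$ is a *base*. The *line* of a base $e$ is $\{f^ae\mid a\in\mathbb N\}$, and $|f^ae|=a$ is the *offset*. We write $s\sim t$ if $s$ and $t$ lie on the same line.

A *unary symbol* $r$ is a unary predicate or its negation. A *binary symbol* $p$ is a binary predicate, possibly negated and possibly with its arguments exchanged. Exchange is written $\tilde p$, so $\tilde p(t,s)$ and $p(s,t)$ are the same literal. A *normal theory* is a finite set of axioms of the following forms:

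- (shift) $p(x,y)\to q(x,y)$ or $p(x,y)\to q(fx,y)$;
- (test) $p(x,x)\to q(x,x)$;
- (drop) $p(x,y)\to r(x)$;
- (push) $p(x_1,x_2)\to q(x_i,g(x_1,x_2))$ with $i\in\{1,2\}$, abbreviated $p\nearrow_i q$.

Up to contraposition, the axioms of any program over $f$ and $g$ have these forms.

**Lemma 3.** *Every sentence in $\mathrm{Kr}(\forall\exists\forall\exists^*)$ can be converted in polynomial time into an equisatisfiable normal theory.*

*Proof.* Skolemise, apply Lemma 2 and consider models on $H$. For each atom $\alpha(x,y)$ of the matrix, take a fresh predicate $P_\alpha(x,y)$. The clauses become shift axioms. It remains to say that $P_\alpha(s,t)$ implies $P_\beta(s',t')$ whenever $\alpha(s,t)$ and $\beta(s',t')$ are the same ground atom. For this it suffices to define that relation between $(s,t)$ and $(s',t')$ by a program. We may assume that the relation is nonempty.

Put $w=g(s,t)$ and $w'=g(s',t')$. The relation is a conjunction of equations $f^av=f^bv'$, each *tying* some $v\in\{s,t,w\}$ to some $v'\in\{s',t',w'\}$. A tie between $w$ and $w'$ can be replaced by $s=s'$ and $t=t'$. After that, $w$ and $w'$ cannot both occur, since each would be a proper subterm of the other. Programs are closed under converse, so assume that $w'$ does not occur.

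Keep at most one tie for each of $s'$ and $t'$. As $f$ is injective, the other ties turn into equations among $s,t,w$. Each of these is trivial or says $t=f^ds$ or $s=f^dt$, which can be checked by shifting, testing and shifting back. Any pair over $\{s,t,w\}$ can then be obtained by pushing, swapping and copying, where copying is $\mathsf{any}$ followed by $\mathsf{test}$. Finally, shift each component as its tie requires, or overwrite it if it has no tie. ∎

## 3. Lower Bounds: Weak Machines and Descending Thresholds

**Theorem 4.** *For Horn sentences in $\mathrm{Kr}(\forall\exists\forall\exists)$ with predicates of arity at most two, finite satisfiability is undecidable and satisfiability is Tower-hard.*

### 3.1. From Machines to Sentences

An *operation* maps $a\in\mathbb N$ to one of
$$0,\quad a,\quad a+1,\quad a-1,\quad 2a,\quad \lfloor a/2\rfloor,\quad a-N,$$
where $N\in\mathbb N\cup\{\infty\}$ is a parameter. It is undefined if the result is negative. Operations are monotone: if $F(a)$ is defined and $a\le a'$, then $F(a')$ is defined and $F(a)\le F(a')$.

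A *weak machine* $\mathfrak W$ is a nondeterministic finite automaton with two counters whose transitions are labelled by operations. A transition labelled $F$ changes $(a,b)$ to $(b,F(a))$. Two consecutive transitions thus apply one operation to each counter. We say that $\mathfrak W$ *accepts $a$ with parameter $N$* if it can reach a final state from its initial state with counters $(a,0)$.

We associate a regular expression $\pi_F$ over moves with each operation $F$. Let $\tau=(\mathsf{dec}_1\,\mathsf{inc}_2)^*$.

| $F$ | $\pi_F$ |
|---|---|
| $0$ | $\mathsf{skip}$ |
| $a$ | $\tau$ |
| $a+1$ | $\tau\ \mathsf{inc}_2$ |
| $a-1$ | $\mathsf{dec}_1\ \tau$ |
| $2a$ | $(\mathsf{dec}_1\,\mathsf{inc}_2\,\mathsf{inc}_2)^*$ |
| $\lfloor a/2\rfloor$ | $(\mathsf{dec}_1\,\mathsf{dec}_1\,\mathsf{inc}_2)^*$ |
| $a-N$ | $\tau\ \mathsf{call}$ |

The program for $\mathfrak W$ has the states of $\mathfrak W$ and two states $\mathit{In}$ and $\mathit{Out}$. Using fresh intermediate states, it connects

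- (P1) $\mathit{In}$ to $\mathit{Out}$ by $\mathsf{push}_1\ \mathsf{inc}_1^+\ \mathsf{pop}_1$;
- (P2) $\mathit{In}$ to the initial state of $\mathfrak W$ by $\mathsf{push}_1$;
- (P3) the source of each transition labelled $F$ to its target by $\mathsf{push}_2\ \pi_F\ \mathsf{dec}_2^*\ \mathsf{any}$;
- (P4) each final state to $\mathit{Out}$ by $(\mathsf{dec}_2^*\ \mathsf{pop}'_2)^*\ \mathsf{pop}_1$.

Each occurrence of $\mathsf{call}$ has its own index $i\ge3$. It stands for two transitions: $\mathsf{push}_i$ from the state before it to $\mathit{In}$, and $\mathsf{pop}_i$ from $\mathit{Out}$ to the state after it.

In (P3), the old second component is lost and has to be guessed by $\mathsf{any}$. All these guesses are verified in (P4).

Let $\mathcal T_{\mathfrak W}$ consist of the axioms of this program together with
$$\mathit{In}(x,g_0(x,y)),\qquad \neg\mathit{Out}(fg_0(x,y),y').\tag{2}$$
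To obtain a sentence, apply Lemma 2 and split the resulting composite moves with fresh predicates. Write the second axiom in (2) as $Z_0(g(x,y))$, $Z_i(x)\to Z_{i+1}(fx)$ for $i<m$, and $Z_m(x)\to\neg\mathit{Out}(x,y)$. The result is the Skolem form of a sentence as in Theorem 4. It has a model, or a finite model, iff $\mathcal T_{\mathfrak W}$ does.

A model *passes* $N\in\mathbb N$ if it satisfies $\forall x\forall y\,(\mathit{In}(f^Nx,y)\to\mathit{Out}(f^Nx,y))$. It then passes all larger numbers. By convention, every model passes $\infty$.

**Lemma 5.** *Let $\mathfrak M\models\mathcal T_{\mathfrak W}$.*

*(i) $\mathfrak M$ does not pass $1$.*

*(ii) If $\mathfrak M$ is finite, then it passes some $N\in\mathbb N$.*

*(iii) If $\mathfrak M$ passes $N$ and $\mathfrak W$ accepts $a$ with parameter $N$, then $\mathfrak M$ passes $a$.*

*Proof.* Claim (i) follows from (2). In a finite model, $f^{N+d}=f^N$ for some $N$ and $d\ge1$, so (P1) gives (ii).

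For (iii), suppose that $\mathit{In}(s,t)$ holds, with $s$ in the range of $f^a$. Let $(a_j,b_j)$ be the counter values along an accepting run. Put
$$(s_0,t_0)=(s,g_1(s,t)),\qquad (s_j,t_j)=\big(t_{j-1},\,f^{b_j}g_2(s_{j-1},t_{j-1})\big).$$
Then $s_j$ is in the range of $f^{a_j}$ and $t_j$ is in the range of $f^{b_j}$. By induction, (P2) and (P3) make the predicate of the $j$th state true at $(s_j,t_j)$. For the operation $a-N$, we perform $a_{j-1}-N$ rounds of $\tau$. The first component is then in the range of $f^N$, so the call returns. Finally, (P4) leads back through the pairs $(s_j,t_j)$ to $\mathit{Out}(s,t)$. ∎

**Lemma 6.** *Let $2\le N<\infty$. Suppose that, with parameter $N$, the machine $\mathfrak W$ accepts no $a<N$ and reaches only finitely many configurations from these inputs. Then $\mathcal T_{\mathfrak W}$ has a finite model.*

*Proof.* Choose $K$ greater than $N$ and all counter values in those configurations. Consider ground terms over $f$, the $g_i$ and a constant $c$. Let $\langle t\rangle$ be the number of leading $f$'s in $t$, truncated at $K$. Define the *stack* of a term by
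$$\mathrm{st}(c)=\varepsilon,\qquad \mathrm{st}(ft)=\mathrm{st}(t),\qquad \mathrm{st}(g_i(s,t))=\mathrm{st}(t)\cdot(i,\langle s\rangle,\langle t\rangle).$$

We run the program on triples $(a,b,\sigma)$, where $a,b\in[0,K]$ and $\sigma$ is a stack. Increments are truncated at $K$. A decrement subtracts one from a positive value, and it may also leave $K$ unchanged. The move $\mathsf{any}$ changes $a$ arbitrarily. The move $\mathsf{push}_i$ takes $(a,b,\sigma)$ to $(a,0,\sigma\cdot(i,a,b))$, and $\mathsf{pop}_i$ is its converse. The move $\mathsf{pop}'_2$ takes $(b,0,\sigma\cdot(2,a,b))$ to $(a,b,\sigma)$.

This is a pushdown system. The map $(s,t)\mapsto(\langle s\rangle,\langle t\rangle,\mathrm{st}(t))$ takes every step of the program to a step of this system. Declare initial all configurations with state $\mathit{In}$ whose top stack symbol has index $0$.

*Claim. Every reachable configuration with state $\mathit{Out}$ has $a\ge N$.*

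Symbols with index $0$ are never popped. So each visit to $\mathit{Out}$ ends a part of the run that leads from a $\mathsf{push}_1$ at $\mathit{In}$ to the matching $\mathsf{pop}_1$. Call this part an *activation*. It begins and ends with the same triple $(a,b,\sigma)$. We show $a\ge N$ by induction on its length.

If the activation uses (P1), then $\min(K,a+d)=a$ for some $d\ge1$, so $a=K$.

Otherwise it begins with (P2). Every call in it starts a shorter activation, and the index of the call forces a return to the right place. By induction, the call leaves the triple unchanged and succeeds only if the first value is at least $N$. The activation therefore follows a path of $\mathfrak W$ to a final state, with labels $F_1,\dots,F_l$, and then executes (P4).

Let $(a_j,b_j)$ be the values after $j$ transitions, so that $(a_0,b_0)=(a,0)$. Before its final $\mathsf{pop}_1$, (P4) has to remove all $l$ symbols with index $2$. This forces $a_j=b_{j-1}$ for every $j$. Inspection of $\pi_F$ shows that, if $a_{j-1}<K$, then $F_j(a_{j-1})$ is defined and $b_j\le F_j(a_{j-1})$.

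Suppose $a<N$. By monotonicity and induction on $j$, the machine $\mathfrak W$ can follow the same path from $(a,0)$, with counters that dominate $(a_j,b_j)$ and are smaller than $K$. So it accepts $a$, contrary to our assumption. This proves the claim.

Make a state predicate true at $(s,t)$ iff the corresponding configuration is reachable. Interpret the auxiliary unary predicates as projections. Then the axioms of the program hold, and so does (2), by the claim.

In a pushdown system, the configurations reachable from a regular set form a regular set [10]. So there is a deterministic finite automaton whose state $\delta(\sigma)$, after reading $\sigma$ from the bottom, determines which configurations with stack $\sigma$ are reachable. The kernel of $t\mapsto(\langle t\rangle,\delta(\mathrm{st}(t)))$ is a congruence of finite index that respects all predicates. The quotient is a finite model. ∎

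### 3.2. From Turing Machines to Weak Machines

*Proof of Theorem 4.* A *queue automaton* has a finite control, and each of its steps removes the first bit of a word and appends a bit. It *accepts length $l$* if it can reach a final state from the word $1^l$.

Given a deterministic Turing machine $M$ with a one-way infinite blank tape, we can construct a queue automaton $\mathfrak Q$ and a number $\kappa$ such that:

- if $M$ does not halt, then $\mathfrak Q$ accepts every length $l\ge1$;
- if $M$ halts within $S$ steps, then $\mathfrak Q$ accepts no length $l\ge\kappa(S+1)$.

The queue holds a configuration of $M$, written in code blocks that begin with $0$, followed by unused $1$'s. Each sweep simulates one step and adds a blank cell. The automaton accepts when it runs out of unused $1$'s, and it blocks when $M$ halts.

We use two subroutines for weak machines. The check $a\ge1$ is made by subtracting and adding one.

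- LOG checks $a\ge1$ and repeats $(a,b)\mapsto(\lfloor a/2\rfloor,b+1)$, checking $a\ge1$ after each round.
- EXP sets $b=1$ and repeats $(a,b)\mapsto(a-1,2b)$.

Both then set $a=0$, repeat $(a,b)\mapsto(a+1,b-1)$, and set $b=0$. From $(a,0)$, each reaches finitely many configurations. Their largest results are $(\lfloor\log_2a\rfloor,0)$ and $(2^a,0)$, respectively.

The machine $\mathfrak W$ runs LOG, adds $2$, runs EXP, subtracts $1$ and then simulates $\mathfrak Q$. A step that appends the bit $\beta$ is simulated by
$$(a,b)\mapsto\big(2(a-N)+\beta,\ 2b+1-\beta\big)\quad\text{if it removes }1,$$
$$(a,b)\mapsto\big(2a+\beta,\ 2(b-N)+1-\beta\big)\quad\text{if it removes }0.$$

Let $N=2^j$ with $j\ge1$. If $a+b=2N-1$, then $a$ has $j+1$ binary digits, and the leading digit determines which of the two maps is defined. That map performs the queue step on $a$ and preserves the sum. So the simulation from $(2N-1,0)$ is exact.

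On input $N/2$, the simulation can start from $(2N-1,0)$. On any input $a<N$, it starts from a pair dominated by $(2N-1,0)$. By monotonicity, we obtain:

(a) if $\mathfrak Q$ accepts length $j+1$, then $\mathfrak W$ accepts $2^{j-1}$ with parameter $2^j$;

(b) otherwise, $N=2^j$ satisfies the assumptions of Lemma 6.

If $M$ halts, then (b) applies for large $j$, and $\mathcal T_{\mathfrak W}$ has a finite model. Suppose that $M$ does not halt. By Lemma 5(ii), a finite model would pass some $2^j$. By (a) and Lemma 5(iii), it would then pass $2^{j-1},\dots,1$, contrary to Lemma 5(i). Thus $\mathcal T_{\mathfrak W}$ has a finite model iff $M$ halts.

For Tower-hardness, take an instance of a problem in Tower. In elementary time we can compute $M$ and $n\ge1$ such that $M$ halts iff the instance is positive, in which case $\kappa(S+1)\le\mathrm{tow}(n-1)$. Add to $\mathfrak W$ a branch that runs LOG $n$ times, checks $a\ge1$ and accepts. This branch accepts exactly the inputs $a\ge\mathrm{tow}(n)$.

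If $M$ halts, Lemma 6 applies with $N=\mathrm{tow}(n)$. If not, every model passes $\mathrm{tow}(n)$, by Lemma 5(iii) with $N=\infty$. The same descent then shows that there is no model at all. ∎

## 4. Satisfiability: Thresholds and Implication Graphs

Fix a normal theory $\mathcal T$. A *certificate* consists of upward closed sets $U_{p,q}\subseteq\mathbb N^2$, for binary symbols $p,q$, and $V_r\subseteq\mathbb N$, for unary symbols $r$. It is given by the finitely many minimal elements of these sets. It is *true* in $\mathfrak M$ if $\mathfrak M$ satisfies
$$p(f^ax,f^by)\to q(f^ax,f^by)\ \text{ for }(a,b)\in U_{p,q},\qquad r(f^ax)\ \text{ for }a\in V_r,$$
for all $x$ and $y$. A certificate determines three graphs.

The graph $G_0$ has vertices $p(a,b)$ with $a,b\in\mathbb N$. The shift axioms give edges $p(a,b)\to q(a,b)$ and $p(a,b)\to q(a+1,b)$. There is also an edge $p(a,b)\to q(a,b)$ for each $(a,b)\in U_{p,q}$. We close the edges under contraposition and under *mirroring*, which replaces every $p(a,b)$ by $\tilde p(b,a)$. Reachability is denoted by $\leadsto_0$.

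The graph $G_1$ extends $G_0$ with vertices $r(a)$ and the following edges, for which no closure is taken:

- $p(a,b)\to r(a)$ for each drop axiom;
- the *resets* $p(a,b)\to q(a,0)$ for $p\nearrow_1q$, and $\tilde p(a,b)\to q(a,0)$ for $p\nearrow_2q$.

Reachability is denoted by $\leadsto_1$.

The graph $\Gamma$ on the ground literals over $H$ has the following edges and their contrapositives:

- (Γ1) $p(s,t)\to q(s',t')$ if $s\sim s'$, $t\sim t'$ and $p(|s|,|t|)\leadsto_0q(|s'|,|t'|)$;
- (Γ2) $p(s,t)\to r(s')$ if $s\sim s'$ and $p(|s|,|t|)\leadsto_1r(|s'|)$;
- (Γ3) $\neg r(s)\to r(s)$ if $|s|\in V_r$;
- (Γ4) the instances of the test and push axioms;
- (Γ5) $p(s_1,s_2)\to\neg p'(s_1,s_2)$ if $s_1\sim s_2$, $p\nearrow_iq$, $p'\nearrow_jq'$ and $q(|s_i|,0)\leadsto_0\neg q'(|s_j|,0)$.

Every ground instance of an axiom is an edge of $\Gamma$. The restriction of $\Gamma$ to the literals on one line, written in terms of offsets, does not depend on the line. We call it $G_2$ and denote its reachability relation by $\leadsto_2$.

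**Definition 7.** A certificate is *closed* if the following hold.

- (C1) $G_2$ has no contradictory cycle.
- (C2) If $p\nearrow_iq$, $p'\nearrow_iq'$ and $q(a_i,0)\leadsto_0\neg q'(a_i,0)$, then $(a_1,a_2)\in U_{p,\neg p'}$.
- (C3) If $p\nearrow_iq$, $p'\nearrow_jq'$, $\tilde q(0,a_i)\leadsto_1r(k)$, $\tilde q'(0,a_j)\leadsto_1r'(k')$ and $r(k)\leadsto_2\neg r'(k')$, then $(a_1,a_2)\in U_{p,\neg p'}$.
- (C4) If $p(a,b)\leadsto_1r(a')$ and $\neg\tilde p(b,a)\leadsto_1r'(b')$, then $a'\in V_r$ or $b'\in V_{r'}$.

**Lemma 8.** *Suppose that a certificate is true in a model $\mathfrak M$ of $\mathcal T$. Then (C1) holds. Moreover, any violation of (C2)–(C4) can be repaired by adding an element named in its conclusion and closing upwards, so that the certificate stays true in $\mathfrak M$.*

*Proof.* By induction on paths, $p(a,b)\leadsto_0q(a',b')$ implies that $p(f^ax,f^by)\to q(f^{a'}x,f^{b'}y)$ holds for all $x,y$. Similarly, $p(a,b)\leadsto_1r(a')$ implies that $p(f^ax,f^by)\to r(f^{a'}x)$ holds; at a reset, we instantiate $y$ with the pushed term. It follows that every edge of $G_2$ is true when offsets $a$ are read as $f^ax$, for any $x$. For (Γ5), this uses the instance $y=g(f^{|s_1|}x,f^{|s_2|}x)$. Hence (C1) holds.

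For (C2) and (C3), put $s_i=f^{a_i}x_i$ and $w=g(s_1,s_2)$. The premises give
$$p(s_1,s_2)\to q(s_i,w)\to\neg q'(s_i,w)\to\neg p'(s_1,s_2)$$
and
$$p(s_1,s_2)\to r(f^kw)\to\neg r'(f^{k'}w)\to\neg p'(s_1,s_2),$$
respectively. In (C4), the premises give $r(f^{a'}x)\lor r'(f^{b'}y)$ for all $x,y$. So one of the two disjuncts holds universally. ∎

**Theorem 9.** *$\mathcal T$ is satisfiable iff it has a closed certificate.*

*Proof.* By Lemma 8, the largest certificate true in a model is closed.

Conversely, take a closed certificate. Enumerate the lines so that those of $s$ and $t$ precede that of $g(s,t)$. We satisfy $\Gamma$ by adding one line at a time, using Lemma 1. Literals over earlier lines are old. A new literal is *pure* if all its arguments are on the new line, and *mixed* otherwise.

In each mixed literal, replace the old argument by the term on the new line with the same offset. This map commutes with negation and takes edges between new literals to edges of $G_2$. So (C1) gives condition (i) of Lemma 1.

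For condition (ii), we may assume that the new base is $w=g(s_1,s_2)$. Suppose that a path leads from $L$ through new literals to $\neg L'$, where $L$ and $L'$ are old and true. By contraposition, the roles of $L$ and $L'$ are symmetric. An edge from an old literal to a new one ends in a mixed literal, and it has one of two forms:

- a push $p(s_1,s_2)\to q(s_i,w)$, whose source is binary;
- a contrapositive of (Γ2), whose source is unary.

Edges between mixed literals come from (Γ1) and keep the old line. Edges from mixed to pure literals come from (Γ2).

*Case 1: all inner literals are mixed.* Written with the old argument first, they follow a path in $G_0$.

If $L$ and $L'$ are unary, move the new arguments to the old line in question, keeping their offsets. This gives a path from $L$ to $\neg L'$ through old literals. If $L$ is binary and $L'$ is unary, the push corresponds to a reset in $G_1$, so $L\to\neg L'$ is an edge by (Γ2). If both are binary, consider the indices $i$ and $j$ of their pushes. For $i=j$, we get the edge $L\to\neg L'$ from (C2). For $i\ne j$, we have $s_1\sim s_2$ and get it from (Γ5). Each alternative contradicts the choice of the old assignment.

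*Case 2: some inner literal is pure.* The first and last pure literals are unary, say $r(f^kw)$ and $\neg r'(f^{k'}w)$. The map above gives $r(k)\leadsto_2\neg r'(k')$.

If $L$ is binary, with push $p\nearrow_iq$, then the initial part of the path gives $\tilde q(0,|s_i|)\leadsto_1r(k)$.

If $L=\neg r_0(s_0)$ is unary, let $q(s,t)$ be the next literal, with $s$ old. Then $\neg q(|s|,|t|)\leadsto_1r_0(|s_0|)$ and $\tilde q(|t|,|s|)\leadsto_1r(k)$. Since $L$ is true, (Γ3) shows that $|s_0|\notin V_{r_0}$. So $k\in V_r$ by (C4).

The same observations apply to $L'$, $r'$ and $k'$. If $L$ and $L'$ are both binary, then (C3) gives the edge $L\to\neg L'$, a contradiction. Otherwise we may assume that $L'$ is unary. Then $k'\in V_{r'}$, and so
$$r(k)\leadsto_2\neg r'(k')\to r'(k')\leadsto_2\neg r(k).$$
If $L$ is binary, (C3) now gives the edge $L\to\neg L$. If $L$ is unary, then $k\in V_r$ and we have a contradictory cycle in $G_2$. Both are impossible. ∎

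## 5. Two-Counter Machines: Arithmetic Progressions and Sloped Guards

We need bounds on the relations $\leadsto_i$ that, for a fixed theory, are polynomial in the thresholds.

The *norm* of a semilinear set $X\subseteq\mathbb Z^l$ is the least $N\ge2$ such that $X$ is a finite union of linear sets with bases and periods in $[-N,N]^l$. A set is *$(C,N)$-simple* if it is a Boolean combination of linear inequalities and congruences in which coefficients and moduli are bounded by $C$ and constants by $N$. For relations between configurations, these notions apply to each pair of states.

We use two standard facts. Below, $e$ stands for suitable elementary functions.

**(F1)** In fixed dimension, union and projection do not increase the norm. Intersection and composition increase it polynomially, by the bounds on minimal solutions of linear systems [21]. A nonempty set has an element bounded by its norm. A $(C,N)$-simple set has norm at most $N^{e(C)}$.

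**(F2)** A projection of a $(C,N)$-simple subset of $\mathbb Z^l$ is $(e(C+l),\,e(C+l)N)$-simple.

For the statements about simple sets, pass to disjunctive normal form. Each conjunction needs at most one inequality for each of the $(2C+1)^l$ linear forms. For (F2), treat its constants as free variables, apply quantifier elimination, which is elementary [20], and substitute the constants back.

### 5.1. One Counter

A relation $R$ on $Q\times\mathbb N$ is *diagonal* if it is preserved by adding one to both numbers. We shall use the following decomposition. Let $Z$ and $F$ be the restrictions of $R^*$ to values at least $L$ and to values below $L$, respectively. Splitting a path at its first and last values that are at least $L$ gives
$$R^*=F\ \cup\ (\mathrm{Id}\cup FR)\,Z\,(\mathrm{Id}\cup RF).\tag{3}$$

**Lemma 10.** *If $R$ is diagonal and has norm $N$, then $R^*$ has norm at most $N^{2^{O(|Q|)}}$.*

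*Proof.* By Kleene's state elimination, it suffices to prove a polynomial bound for $|Q|=1$. Let $\Delta=\{b-a\mid(a,b)\in R\}$, and let $\Delta^*$ be the monoid it generates. We may assume that $\Delta\not\subseteq\{0\}$. By (3), it is enough to show that $\Delta^*$ has polynomial norm and that, for some polynomial $L$ and all $a,b\ge L$, the condition $b-a\in\Delta^*$ implies $(a,b)\in R^*$.

Suppose that $\Delta$ has elements of both signs. By (F1), it has polynomially bounded elements $u>0>-v$ that are available as steps from all values above a polynomial $L$. Then $\Delta^*$ is a subgroup containing $u$. To execute any given sequence of differences, first make $jv$ steps $u$, for a large $j$, and afterwards make $ju$ steps $-v$.

Otherwise, taking the converse if necessary, we have $\Delta\subseteq\mathbb N$. Choose a polynomially bounded $u>0$ in $\Delta$. Write a pair in $R$ as a base plus periods, all of which have nonnegative differences. Among any $u$ periods, some nonempty subfamily has total difference divisible by $u$ and can be removed. So each element of $\Delta$ is a nonnegative multiple of $u$ plus the difference of a pair in $R$ bounded by $uN$. All these steps are available above a polynomial $L$. Finally, $\Delta^*$ is a union of progressions with step $u$ and first terms at most $u^2N$. ∎

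**Lemma 11.** *Consider a graph with at most $N$ vertices whose edges have weights in $[-N,N]$ and thresholds in $[0,N]$. An edge adds its weight to a counter over $\mathbb N$ and requires the counter to be at least its threshold. Let $\Delta(v,v')$ be the set of weights of walks from $v$ to $v'$.*

*Then $\Delta(v,v')$ and the reachability relation have norm $N^{O(1)}$. There is $L=N^{O(1)}$ such that, for $a,a'\ge L$, the configuration $(v,a)$ reaches $(v',a')$ iff $a'-a\in\Delta(v,v')$.*

*Proof.* A walk decomposes into simple cycles and a walk of length $O(N^2)$ through the same vertices. This bounds the norm of $\Delta(v,v')$.

Subdivide the edges into unit steps, obtaining $N'=N^{O(1)}$ vertices. Take a shortest walk with given ends and weight, and suppose that it descends more than $N'^2$ below both ends. For each level on the way, record the last vertex at that level before a lowest point and the first one after it. Two levels have the same record. Cutting out the two segments between them gives a shorter walk of the same weight, a contradiction. This yields $L$, and (3) gives the remaining bound. ∎

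### 5.2. Two Counters

A *machine of size $k$* has at most $k$ states and at most $k$ transitions $(q,\delta,G,q')$. Here $\delta\in[-k,k]^2$, and the *guard* $G$ is a nonempty set with $G\subseteq\mathbb N^2$ and $G+\delta\subseteq\mathbb N^2$. The transition leads from $q(u)$ to $q'(u+\delta)$ for $u\in G$.

**Definition 12.** Given parameters $k,\theta\ge2$, a number is *small* if its absolute value is bounded by an elementary function of $k$. It is *moderate* if its absolute value is bounded by $\theta$ raised to a small power. A set is *tame* if its norm is moderate. It is *simple* if it is $(C,N)$-simple with $C$ small and $N$ moderate.

Simple sets are tame by (F1). Replacing $k$ by a larger small number and $\theta$ by a larger moderate number does not change these notions.

**Lemma 13.** *If the guards of a machine of size $k$ are upward closed, with minimal elements in $[0,\theta]^2$, then its reachability relation is simple.*

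*Proof.* Let $Z_q$ be the set of effects of closed walks at $q$ in the control graph. It has small norm, as in Lemma 11, and so it is simple by (F2).

*Step 1: away from the axes.* We show that there is a small $c$ such that each $w\in Z_q$ is the effect of a closed walk at $q$ that stays within distance $c$ of the segment $[0,w]$.

Decompose a walk into simple cycles and a closed walk $\sigma$ of small length through the same states. If the effects that occur more than a suitable small number of times are linearly dependent, an integer dependency with small coefficients lets us make one of their multiplicities small. Repeat this, and insert the rarely used cycles into $\sigma$. We obtain
$$w=s+xA+yB,$$
where $s$ is the small effect of $\sigma$, the vectors $A,B$ are effects of simple cycles that can be inserted into $\sigma$, and $A,B$ are independent if $x,y>0$.

If $\min(x,y)$ is small, we just insert the cycles. Otherwise, write $Ds=\alpha A+\beta B$ with $D=|\det(A,B)|$ and integers $\alpha,\beta$. Let $M=\max(|\alpha|,|\beta|,1)$ and $l=\lfloor\min(x,y)/M\rfloor$. For $1\le j\le l$, put $x_j=\lfloor jx/l\rfloor-\lfloor(j-1)x/l\rfloor$, and define $y_j$ likewise.

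The $j$th *round* is $\sigma^D$ with $x_j-\alpha$ and $y_j-\beta$ copies of the two cycles inserted. Its effect is $x_jA+y_jB$. As $\min(x_j,y_j)\le2M$, it stays close to the segment between its ends, and these ends are close to $[0,w]$. The $l$ rounds followed by $\sigma$ form the required walk.

Put $L=\theta+c$ and $\Omega=[L,\infty)^2$. All guards hold on $[\theta,\infty)^2$. So, for $u,v\in\Omega$, the configuration $q(u)$ reaches $q(v)$ iff $v-u\in Z_q$.

*Step 2: along an axis.* Let $K_h$ be the graph with vertices $(q,b)$, for $b<h$. A transition whose guard contains $(\theta,b)$ gives an edge from $(q,b)$ to $(q',b+\delta_2)$ with weight $\delta_1$ and threshold $\theta$. Fix two vertices of $K_L$. Let $\Delta$ and $\Delta^+$ be the sets of weights of walks between them in $K_L$ and $K_{L^+}$, for a sufficiently large moderate $L^+$. We find a simple set $\Delta'$ with $\Delta\subseteq\Delta'\subseteq\Delta^+$.

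A walk in $K_L$ of weight greater than $k^2L$ contains a simple cycle $\gamma$ of positive weight $\eta$, and $\eta$ is moderate. If no state repeats on $\gamma$, then $\eta$ is small.

Otherwise, up to rotation, $\gamma=\gamma_1\gamma_2$, where $\gamma_1$ leads from some $(q,b)$ to $(q,b')$ with $b'>b$. Since guards are upward closed, $\gamma_1^j\gamma_2^j$ is a closed walk in $K_{L^+}$ for any prescribed moderate $j$. It has weight $j\eta$ and visits $q$ at height at least $j$. Also $(\eta,0)\in Z_q$, so by (F1) we have $(x,0)\in Z_q$ for some small $x>0$. If $j\ge L$, then Step 1 lets us insert any number of walks with effect $(x,0)$ after $\gamma_1^j$.

Let $P$ be a small common multiple of all the small weights that can arise in these two cases, and take $j=PL$. Then we can add to the weight of the original walk any multiple of $P$ above a moderate bound.

If a residue class modulo $P$ meets $\Delta$ above $k^2L$, then it does so at a moderate number, by Lemma 11 and (F1). So all members of that class above a moderate $N$ belong to $\Delta^+$. Negative weights are treated in the same way. Let $\Delta'$ consist of $\Delta\cap[-N,N]$ and these tails of residue classes.

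By Lemma 11, there is a moderate $B\ge L+k$ such that the conditions $a,a'\ge B$ and $a'-a\in\Delta'$ imply reachability. We have thus found a simple relation that is contained in reachability and covers all runs inside the strip $[B,\infty)\times[0,L)$. The other axis is symmetric.

*Step 3: arbitrary runs.* Let $W$ be the union of the identity, the single steps, the relations from Steps 1 and 2, and reachability between configurations in the box $[0,B)^2$. It is simple and contained in reachability.

Given a run, replace the part between its first and last visits to the box by one $W$-step. In each of the two remaining parts, repeatedly jump from the next visit to $\Omega$ to the last visit to $\Omega$ in the same state. What is left are $O(k)$ single steps and runs inside one of the two strips. So reachability equals $W^{O(k)}$, which is simple by (F2). ∎

**Lemma 14.** *Consider a machine of size $k$ whose effects are zero or signed unit vectors. If its guards are $(k,\theta)$-simple and closed under adding $(1,1)$, then its reachability relation is tame.*

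*Proof.* Use the coordinates $a$ and $d=b-a$. Each guard $G$ has the form $a\ge h(d)$ with $h(d)\in\mathbb N\cup\{\infty\}$.

*Step 1: the guards are eventually linear.* Let $P_0=(2k)!$ and $P=P_0^2$. Every inequality in the definition of $G$ that involves $a$ has a boundary $a=\lambda d+\mu$ with $P_0\lambda\in\mathbb Z$, $|\lambda|\le2k$ and $|\mu|\le\theta$. Call the region $|a-\lambda d|\le\theta+P_0+1$ the *band* of $\lambda$. Choose a moderate $B\ge1$ such that, for $d\ge B$, different bands are disjoint and the inequalities without $a$ have constant truth values.

Let $d\ge B$ and $h(d)<\infty$. The points $(d,h(d))\in G$ and $(d,h(d)-P_0)\notin G$ satisfy the same congruences, so a boundary lies between them. Hence $(d,h(d))$ and $(d,h(d)-1)$ lie in the band of some $\lambda$. Inside that band, translation by multiples of $(P,\lambda P)$ preserves all atoms as long as $d\ge B$.

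Therefore, on each residue class modulo $P$ and for $d\ge B$, the function $h$ is either infinite or equal to $\lambda d+\mu$, where $P\lambda$ is a small integer and $P\mu$ is a moderate integer. Choose $B$ so that this also holds with the counters exchanged.

*Step 2: runs within $d\ge B$.* Store $d\bmod P$ in the state, multiply $a$ by $P$ and subtract $B$ from $d$. We get a system of small size over $(d,a)\in\mathbb N\times\mathbb Z$. Its guards are $a\ge\lambda d+\mu$, with small integer *slopes* $\lambda$ and moderate integers $\mu$. Let $\lambda_1<\dots<\lambda_l$ be the slopes. Let $R_i$ be reachability by transitions of slope at most $\lambda_i$, with $R_0=\mathrm{Id}$.

Put $z=a-\lambda_id+\nu$, with a moderate $\nu$ such that every step of slope $\lambda_i$ begins and ends in $z\ge0$. In the coordinates $(d,z)\in\mathbb N^2$, all guards of slope at most $\lambda_i$ are upward closed, with moderate minimal elements. So, by Lemma 13, the $R_i$-runs that stay in $z\ge0$ define a tame relation $S_i$.

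Let $c\ge1$ be a small bound on the change of $z$ in one step, and call the region $0\le z<c$ the *border*. Split an $R_i$-run at its visits to the border. Either a piece stays in $z\ge0$, or each of its steps touches $z<0$ and hence has a smaller slope. Let $J=S_i\cup R_{i-1}$, and let $J_0$ be its restriction to the border. Then
$$R_i=J\ \cup\ J\,J_0^*\,J.\tag{4}$$

Regard $z$ as part of the state in $J_0$. There are then a small number of states. The relation $J_0$ is diagonal in $d$, because translation by $(1,\lambda_i)$ preserves $z$ and all guards of slope at most $\lambda_i$. By Lemma 10, the norm of $R_i$ is at most a small power of the norm of $J$. As $l$ is small, $R_l$ is tame. Undoing the change of coordinates preserves tameness.

*Step 3: arbitrary runs.* Runs within $d\le-B$ are symmetric. For $|d|\le B$, the finite values $h(d)$ are moderate by (F1). So runs within $|d|\le B$ define a tame relation by Lemma 11, applied with vertices $(q,d)$.

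Let $J$ be the union of these three relations, and let $J_0$ be its restriction to $d=\pm B$. The relation $J_0$ has $2k$ states and is diagonal in $\min(a,b)$. Reachability is again given by the right-hand side of (4), so Lemma 10 applies. ∎

## 6. From Thresholds to the Tower Upper Bound

**Theorem 15.** *Satisfiability for $\mathrm{Kr}(\forall\exists\forall\exists^*)$ is in Tower.*

*Proof.* By Lemma 3, it suffices to consider a normal theory $\mathcal T$ of size $n$. We first bound a single repair.

**Lemma 16.** *There is an elementary function $E=E(n)$ with the following property. Suppose that the minimal elements of a certificate are bounded by $\theta\ge2$. If one of (C2)–(C4) is violated, then it has a violation in which all numbers are at most $\theta^E$. Closedness can be checked in time elementary in $n+\theta$.*

*Proof.* We use Definition 12 with $k$ polynomial in $n$. The relation $\leadsto_0$ is simple by Lemma 13.

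In $G_1$, the parts of a path from the end of one reset to the end of the next define a tame diagonal relation on the vertices $q(a,0)$. So $\leadsto_1$ is tame by Lemma 10.

Up to mirroring, paths through binary literals of $G_2$ are runs of a machine whose states are the binary symbols. Its transitions come from $G_0$, the test axioms and (Γ5), with their contrapositives and mirror images. All guards are closed under adding $(1,1)$. They are also simple, since those of (Γ5) are sections of $\leadsto_0$. So Lemma 14 applies.

A path between consecutive unary literals of $G_2$ is either an edge (Γ3), or a run of this machine between a contraposed edge (Γ2) and an edge (Γ2). These paths define a tame diagonal relation. By Lemma 10, the relation $\leadsto_2$ is tame on unary literals, and hence on all literals.

The complements of the sets $U_{p,q}$ and $V_r$ are simple. So the sets of violations are tame, and (F1) gives the first claim.

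The reachability relations above can be computed in turn. Each is the least reflexive and transitive relation containing a known Presburger relation, and we have a bound on its norm. It can therefore be found by exhaustive search, using the decision procedure for Presburger arithmetic. Then (C1)–(C4) are Presburger sentences. All of this takes elementary time. ∎

Now suppose that $\mathfrak M\models\mathcal T$. Start with the empty certificate, and repeatedly repair a violation provided by Lemma 16. By Lemma 8, we can keep the certificate true in $\mathfrak M$. Let $\theta$ be the maximum of $2$ and all numbers added so far. One repair increases $\theta$ to at most $\theta^E$.

There are $l=O(n^2)$ sets, so at most $l$ repairs make an empty set nonempty. Consider a stage without such repairs, and let $\Theta$ be the value of $\theta$ at its beginning. Every nonempty $U_{p,q}$ contains $(\Theta,\Theta)$.

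Additions to a nonempty $V_r$ do not increase $\theta$. Suppose that a repair adds $(a,b)$ to $U_{p,q}$ with $b>\theta$. Before this repair, $U_{p,q}$ had no element with first coordinate $a$, for otherwise it would already contain $(a,b)$. In particular, $a<\Theta$. This can happen at most $\Theta$ times for each set and each coordinate. So the stage, together with the repair that ends it, increases $\theta$ from $\Theta$ to at most
$$\Theta^{E^{2l\Theta+1}}.$$

It follows that $\theta$ never exceeds $\mathrm{tow}(O(n^2))$. The sets keep growing, so the process ends with a closed certificate. By Theorem 9, $\mathcal T$ is satisfiable iff it has a closed certificate within this bound. By Lemma 16, trying all such certificates takes time $\mathrm{tow}(O(n^2))$. ∎

Theorems 4 and 15 give Theorems A and B.

## 7. Finite Satisfiability for ∀∃∀: Cyclic Models

One more prefix is needed for Theorem C. We include a proof to make the classification self-contained, without claiming priority for this case.

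*One-parametric Presburger arithmetic* extends Presburger arithmetic with multiplication by a single unquantified parameter $t$. Given a formula with no other free variables, it is decidable whether it holds for all $t\ge1$ [8, 17].

**Theorem 17.** *Finite satisfiability is decidable for $\mathrm{Kr}(\forall\exists\forall)$.*

*Proof.* A finite model of the Skolem form can be restricted to a cycle of $f$. So it suffices to consider the domains $\mathbb Z_m$ with $fx=x+1$. A model on $\mathbb Z_m$ pulls back to every multiple of $m$.

For $m\ge3$, the construction in Lemma 3, without $g$, is correct over $\mathbb Z_m$: the function $f$ is injective, and $f^dx\ne x$ for $d=1,2$. The move $\mathsf{any}$ can be replaced by $\mathsf{inc}_1^*$. We may thus assume a normal theory with shift and test axioms only. Close its transitions under contraposition and mirroring.

By Parikh's theorem, the set $A_{pq}\subseteq\mathbb Z^2$ of effects of test-free paths from $p$ to $q$ is effectively semilinear. Between two consecutive visits to the diagonal of $\mathbb Z_m^2$, a path either makes one test, with effect zero, or is test-free with effect $(w,w+\epsilon m)$ for some $\epsilon\in\{-1,0,1\}$. Let $W_{pq}(m)$ be the set of displacements $w$ given by these two conditions. It is Presburger-definable in $m$ and $w$.

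Apply Parikh's theorem to sequences of such pieces. The displacements in $\mathbb Z_m$ between two diagonal literals with given symbols form a finite union of sets
$$X_0(m)+\langle X_1(m)\rangle+\dots+\langle X_l(m)\rangle.$$
Here each $X_i(m)$ is a finite sum of sets $W_{pq}(m)$, and $\langle\cdot\rangle$ denotes the generated submonoid of $\mathbb Z_m$, which is a subgroup.

By quantifier elimination, we can compute $M\ge3$ such that, for $m=Mt$ with $t\ge1$, each $X_i(m)$ is a finite union of arithmetic progressions of the following kind. A progression has a constant step $s$ and contains a point $\ell(t)$, where $\ell$ is an integer linear function. It is either a singleton for all $t$ or has at least two elements for all $t$. Accordingly, it generates the same subgroup as $\ell(t)$, or as $\ell(t)$ and $s$.

Membership in these subgroups and congruence modulo $Mt$ are expressible in one-parametric Presburger arithmetic. An arbitrary path is test-free, or it consists of a test-free part, a path between diagonal literals and another test-free part. So there is a formula $\chi(t)$ saying that the implication graph over $\mathbb Z_{Mt}$ has a contradictory cycle. The sentence has a finite model iff $\chi(t)$ fails for some $t\ge1$. ∎

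*Proof of Theorem C.* The decidable cases follow from [4, 18] and Theorem 17. Any other prefix properly contains ∀∃∀ as a subsequence. It therefore contains one of ∃∀∃∀, ∀∃∃∀, ∀∀∃∀, ∀∃∀∀ and ∀∃∀∃. Finite satisfiability is undecidable for the first four by [3], and for the last by Theorem 4. ∎

## 8. Conclusions and Future Work

We have classified the Krom prefix classes without equality by the decidability of finite satisfiability, and we have shown that satisfiability for ∀∃∀∃\* is Tower-complete. It follows that the sentences of $\mathrm{Kr}(\forall\exists\forall\exists)$ that are satisfiable only in infinite models form a $\Pi^0_1$-complete set. It also follows that no computable function bounds the size of smallest finite models in this class.

Several questions remain. Our reductions use an unbounded number of binary predicates, and it would be interesting to know how few suffice for undecidability. We have not determined the complexity of finite satisfiability for ∀∃∀. Finally, Lemma 14 gives an elementary procedure for reachability in two-counter machines whose Presburger guards are closed under adding $(1,1)$, but we do not know the exact complexity of that problem.
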